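\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Dih}{\mathrm D}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\UU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gh}{\widehat G}

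\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Automorphisms of non-rational real surfaces]{Automorphisms of non-rational real del Pezzo surfaces and conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite groups that act with invariant Picard number one on real del Pezzo surfaces which are not rational over $\RR$. We also classify real equivariant conic bundles. This gives the finite subgroups of $\Bir(X)$, up to isomorphism and up to conjugacy, for every non-rational, geometrically rational real surface $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classification problem}
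Dolgachev and Iskovskikh \cite{DI} classified the finite subgroups of the complex plane Cremona group. Over $\RR$, Yasinsky \cite{Y} described the finite groups acting minimally on del Pezzo surfaces, assuming that the surface is $\RR$-rational. The same assumption is made in later work on involutions \cite{CMYZ} and on quartic surfaces \cite{Boi}. Without it, less is known. The appendices of \cite{Y} treat non-solvable groups on surfaces with a real point. Smith \cite{Smi} finds the groups that act on some quartic or cubic surface over a given field of characteristic zero. Jordan constants for surfaces without points are studied in \cite{SV,STV}.

Here we remove the rationality assumption from the classification of \cite{Y}. For the new surfaces we also treat conic bundles, so that we obtain all finite groups of birational transformations.

By Comessatti's theorem \cite{Com,Kol,BM}, a geometrically rational real surface which is not $\RR$-rational is birational to one of the following:
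\begin{enumerate}
\item[(i)] the quadric $Q_{4,0}=\{x^2+y^2+s^2+t^2=0\}$;
\item[(ii)] a conic bundle $X_I=\{x^2+y^2=f(s,t)\}$, where $I=\{f\geqslant0\}\subset\RP^1$ is a union of $m\geqslant2$ disjoint intervals, unique up to $\PGL_2(\RR)$;
\item[(iii)] a del Pezzo surface of Picard number one, either of degree $2$ with real locus $4\Sph^2$, or of degree $1$ with real locus $\RP^2\sqcup4\Sph^2$.
\end{enumerate}
In case (ii) let $\Lambda$ be the stabilizer of $I$ in $\PGL_2(\RR)$. It is finite, so we assume that $\Lambda\subset\PO(2)$. For $P\subset\PO(2)$ let $\widetilde P\subset\OO(2)$ be its preimage, and put
\[
\OO(2)\circ\widetilde P=\big(\OO(2)\times\widetilde P\big)/\langle(-1,-1)\rangle .
\]
Let $V=(\ZZ/2)^2$. If $3$ divides $|P|$, then up to conjugacy there is a unique homomorphism $P\to\Aut(V)=\Sym_3$ whose image contains a $3$-cycle. It defines the group $V\rtimes P$.

\begin{thm}\label{thm:iso}
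Let $X$ be one of the surfaces {\rm(i)--(iii)}. A finite group embeds into $\Bir(X)$ if and only if it embeds into one of the following groups, respectively.
\begin{enumerate}
\item[(i)] $\PO(4)$, $\UU(2)$, or $E=\big(\UU(1)\rtimes\GL_2(\FF_3)\big)/\langle(-1,-1)\rangle$, where the matrices of determinant $-1$ invert $\UU(1)$ and the others centralize it.
\item[(ii)] $\OO(2)\times\Lambda$, $\OO(2)\circ\widetilde\Lambda$, or $V\rtimes P$ with $P\subset\Lambda$ of order divisible by $3$. For $m=2$ one adds $V\wr\ZZ/2$ and $\Sym_4\times\ZZ/2$. For $m=3$ one adds $(V\rtimes\Lambda)\times\ZZ/2$, where $\Lambda\to\Sym_3$ is the action on the three intervals.
\item[(iii)] $\Aut(X)$.
\end{enumerate}
\end{thm}

\subsection{$G$-surfaces}
Let $X$ be birationally ruled over $\CC$ and let $G\subset\Bir(X)$ be finite. After regularization and the equivariant minimal model program, $G$ acts on a \emph{$G$-Mori fibre space}. This is either a conic bundle with $\rk\Pic(X)^G=2$, or a del Pezzo surface with $\rk\Pic(X)^G=1$. In the latter case $G$ is called \emph{strongly minimal}, as in \cite{Y}. Two subgroups are conjugate exactly when the corresponding pairs $(X,G)$ are birational.

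\begin{thm}\label{thm:dP}
A finite group acts strongly minimally on a non-rational real del Pezzo surface of given degree and topological type if and only if it is isomorphic to a group allowed by Table~\ref{tab}. Two such pairs $(X,G)$ are birational if and only if they are isomorphic.
\end{thm}

\begin{table}[ht]
\caption{Strongly minimal groups on non-rational real del Pezzo surfaces}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}\hline
$K_X^2$ & $X(\RR)$ & Subgroups of & Except\\ \hline
8 & $\varnothing$ & $\PO(4)$ & those lying in $\mathrm{PSO}(4)$\\ \hline
4 & $\varnothing$;\ \ $2\Sph^2$ & $V\wr\ZZ/2$ & $1$\\ \hline
3 & $\RP^2\sqcup\Sph^2$ & $\Sym_4$ or $\Dih_6$ & $2$-groups\\ \hline
2 & $4\Sph^2$ & $\Sym_4\times\ZZ/2$ & none\\
 & $\varnothing$;\ \ $3\Sph^2$ & $\Sym_4\times\ZZ/2$ & $1,\ \ZZ/3,\ \Alt_4$\\
 & $2\RP^2$ & $\Sym_4\times\ZZ/2$ & $1,\ \ZZ/3$\\
 & $2\Sph^2$ & $\Dih_4\times\ZZ/2$ & $1$\\
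 & $\Sph^2\sqcup\#2\RP^2$ & $\Dih_4\times\ZZ/2$ or $\Dih_6$ & $1,\ \ZZ/3$\\ \hline
1 & $\RP^2\sqcup4\Sph^2$ & $\Dih_4$ & none\\
 & $\RP^2\sqcup3\Sph^2$ & $\Dih_6$ & $1,\ \ZZ/3$\\
 & $\RP^2\sqcup2\Sph^2$ & $\Dih_4$ & $1$\\
 & $\RP^2\sqcup\Sph^2$;\ \ $\Sph^2\sqcup\#3\RP^2$ & $V$ & $1$\\
 & $\RP^2\sqcup\#2\RP^2$ & $\Dih_4$ or $\Dih_6$ & $1,\ \ZZ/3$\\ \hline
\end{tabular}
\end{table}

The proofs also decide which subgroups of $\Aut(X)$ are strongly minimal for each individual $X$. In degrees $1$ and $2$ the criteria apply to rational surfaces as well.

\subsection{The conic bundle case}
In Theorem~\ref{thm:data} we classify real $G$-conic bundles over a curve of any genus, up to fibrewise birational maps. The complete invariant, which we call the \emph{datum}, consists of an equivariant covering of the base and a choice of signs along finitely many arcs. We also determine which data occur.

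\begin{thm}\label{thm:conj}
Let $X$ be a non-rational real surface which is birationally ruled over $\CC$. The conjugacy classes of finite subgroups of $\Bir(X)$ are represented by
\begin{itemize}
\item the isomorphism classes of strongly minimal pairs $(X',G)$, with $X'$ a del Pezzo surface birational to $X$, and
\item the isomorphism classes of data of $G$-minimal conic bundles birational to $X$.
\end{itemize}
Different representatives give different conjugacy classes, with two exceptions.
\begin{enumerate}
\item Five pairs of data are identified on each of the quartic surfaces $X_c$ of \eqref{eq:Xc}. They are listed in Proposition~\ref{prop:five}.
\item Data of actions on a product of two conics are identified according to Proposition~\ref{prop:products}.
\end{enumerate}
There are no exceptions if $X(\RR)$ has at least three components or if $X_\CC$ is irrational.
\end{thm}

Exception (2) arises only when $X(\RR)=\varnothing$. There we do not give a list of invariants. The answer is an explicit equivalence relation on a finite set of homomorphisms, depending on $G$.

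\begin{ex}
Let $f$ be an invariant of degree $30$ of the binary icosahedral group $\SL_2(\FF_5)\subset\mathrm{SU}(2)$, scaled so that $f(-\bar t,\bar s)=-\overline{f(s,t)}$. The surface $uv=f(s,t)$ in $\PP(15,15,1,1)$ has the real structure $(u,v,s,t)\mapsto(\bar v,-\bar u,-\bar t,\bar s)$, and $\SL_2(\FF_5)$ acts on it faithfully by real automorphisms. By \cite[Appendix B]{Y}, this group acts on no geometrically rational surface with a real point.
\end{ex}

Section~\ref{sec:aux} collects the results we quote. Sections~\ref{sec:8}--\ref{sec:1} prove Theorem~\ref{thm:dP}, in decreasing order of the degree. Theorem~\ref{thm:conj} is proved in Section~\ref{sec:cb}, and Theorem~\ref{thm:iso} in Section~\ref{sec:iso}.

\subsection{Notation and conventions}
\begin{itemize}
\item ``Rational'' means $\RR$-rational, and actions on surfaces are faithful.
\item $\sigma$ is complex conjugation and $\Gh=G\times\langle\sigma\rangle$. The character $\sgn\colon\Gh\to\{\pm1\}$ has kernel $G$. Fixed loci $X^g$ are taken in $X(\CC)$.
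\item $C$ is the real conic without real points, so $\Aut(C)=\SO(3)$.
\item $\Dih_n$ is the dihedral group of order $2n$, and $\Eu$ is the Euler characteristic.
\item $kM$ is the disjoint union, and $\#kM$ the connected sum, of $k$ copies of $M$.
\end{itemize}

\section{Some auxiliary results}\label{sec:aux}

\subsection{Real del Pezzo surfaces}
A real del Pezzo surface is rational if and only if its real locus is non-empty and connected. The non-rational ones of degree at least $5$ have degree $6$ or $8$ and no real points. Those of degree at most $4$ have exactly the topological types shown in Table~\ref{tab}. See \cite{Wall87}, \cite{Kol} and \cite[\S17]{DIK}.

Let $W$ be the $\sigma$-invariant part of $K_X^\perp\subset\Pic(X_\CC)\otimes\RR$, and let $\psi$ be the character of $\Aut(X)$ on $W$. A group $G$ is strongly minimal if and only if $W^G=0$.

\begin{lem}\label{lem:char}
If $g\in\Aut(X)$ has finite order, then $\psi(g)=\frac12\big(\Eu(X^g)-\Eu(X^{g\sigma})\big)-1$.
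\end{lem}
\begin{proof}
The actions of $g\sigma$ on $H^2(X(\CC),\ZZ)$ and on $\Pic(X_\CC)$ differ by a sign. By the Lefschetz formula, the traces of $g$ and $g\sigma$ on $K_X^\perp$ are therefore $\Eu(X^g)-3$ and $1-\Eu(X^{g\sigma})$. Their mean is $\psi(g)$.
\end{proof}

In degree $2$ or $1$, the Geiser or Bertini involution $\iota$ is central and acts on $K_X^\perp$ as $-1$. This immediately gives the following.

\begin{lem}\label{lem:twist}
Every group containing $\iota$ is strongly minimal. Suppose that $\iota\notin G=\langle N,g\rangle$, where $[G:N]=2$ and $\dim W^N\leqslant1$. Then one of the isomorphic groups $\langle N,g\rangle$ and $\langle N,\iota g\rangle$ is strongly minimal.
\end{lem}

We recall the structure of a complex quartic $\sum x_i^2=\sum\lambda_ix_i^2=0$ from \cite[\S6]{DI}. The two rulings of the $i$-th singular quadric $Q_i$ of the pencil cut out two conic classes with sum $-K_X$. Let $\ell_i$ be their difference. Then $\ell_1,\dots,\ell_5$ is a basis of $K_X^\perp$. Automorphisms act on it faithfully, by signed permutations with an even number of sign changes. The kernel of the action on the pencil is
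\[
A=\Big\{a\in(\ZZ/2)^5:\ \sum a_i=0\Big\},
\]
where $a$ multiplies both $x_i$ and $\ell_i$ by $(-1)^{a_i}$.

\subsection{Sarkisov links}
The next statement is the part of \cite[Theorem 2.6]{Isk96} and \cite[Theorems 4 and 5]{Isk79} that applies to non-rational real surfaces. See \cite[\S2]{CMYZ} for the setting in which both $G$ and $\sigma$ act. Links with a centre of odd degree on $Q_{4,0}$ are absent because it has no real points.

\begin{thm}[Iskovskikh]\label{thm:links}
A $G$-birational map between non-rational, geometrically rational real $G$-Mori fibre spaces is a composition of isomorphisms, of the following links, and of their inverses.
\begin{enumerate}
\item[(L1)] An elementary transformation of a conic bundle, centred outside the singular fibres.
\item[(L2)] The exchange of the two extremal contractions of a del Pezzo surface $Z$ of degree $1$ or $2$ with $\rk\Pic(Z)^G=2$.
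\item[(L3)] A link $Q_{4,0}\leftarrow Z\to Q_{4,0}$ with $Z$ a del Pezzo surface of degree $4$.
\item[(L4)] The blow-up of a real fixed point on a quartic del Pezzo surface, or of an invariant pair of conjugate points on $Q_{4,0}$. It yields a conic bundle of degree $3$ or $6$.
\item[(L5)] The exchange of two conic bundle structures on a del Pezzo surface of degree $4$ or $8$.
\end{enumerate}
A conic bundle in this class is $G$-minimal if and only if its degree is neither $3$ nor $6$.
\end{thm}

\begin{lem}\label{lem:trivial}
The two ends of a link {\rm(L2)} or {\rm(L3)} are $G$-isomorphic Mori fibre spaces.
\end{lem}
\begin{proof}
It suffices to find an automorphism of $Z_\CC$ which commutes with $\Gh$ and acts non-trivially on $\Pic(Z_\CC)^{\Gh}$, since it then exchanges the two extremal rays. For (L2) take $\iota$. For (L3), the rulings of the quadric give conic classes belonging to two different quadrics $Q_i$ and $Q_j$, and $\Gh$ preserves $\{i,j\}$. Take the element of $A$ supported on $\{i,j\}$, as in \cite[Proposition 5.1]{Y23}.
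\end{proof}

In particular, the second assertion of Theorem~\ref{thm:dP} holds in degree at most $3$. This is the Segre--Manin theorem.

\subsection{Real function fields}
``Almost all'' means all but finitely many. A function on a union of arcs is \emph{piecewise constant} if it is locally constant at almost all points. We identify functions that agree at almost all points.

\begin{thm}[Witt \cite{Witt}]\label{thm:Witt}
Let $D$ be a smooth projective real curve. Evaluation at real points identifies $\Br\RR(D)$ with the group of piecewise constant functions $D(\RR)\to\ZZ/2$. Every element of this group is the class of a conic.
\end{thm}

Thus a conic bundle over $D$ is determined birationally by the image of its real locus in $D(\RR)$.

\section{Del Pezzo surfaces of degree 8 and 6}\label{sec:8}

\begin{prop}
Let $G$ act strongly minimally on a non-rational del Pezzo surface $X$ of degree at least $5$. Then $X\cong Q_{4,0}$, and $G$ is a subgroup of $\PO(4)\cong\SO(3)\wr\ZZ/2$ not contained in $\mathrm{PSO}(4)$. Every such subgroup is strongly minimal.
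\end{prop}
\begin{proof}
In degree $8$ the surface is $C\times\PP^1$ or $C\times C\cong Q_{4,0}$. Strong minimality means that $G$ exchanges the rulings, which is impossible on $C\times\PP^1$.

In degree $6$ there are three conic classes $f_1,f_2,f_3$, with sum $-K_X$. The group $\Gh$ must permute them transitively, so its central involution $\sigma$ fixes each of them. The obstruction map $\Pic(X_\CC)^\sigma\to\Br\RR=\ZZ/2$ takes the same value on all $f_i$ and kills their sum. Hence it kills each $f_i$. Real members of $|f_1|$ and $|f_2|$ then meet in one point, which is real, a contradiction.
\end{proof}

The complex analogue of the next result is proved in \cite{CTZ} by a case analysis.

\begin{prop}\label{prop:quadric}
Two strongly minimal actions of $G$ on $Q_{4,0}$ which are $G$-birational are $G$-isomorphic.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:links} and Lemma~\ref{lem:trivial}, it suffices to treat a map $\varphi$ composed of a link (L4), links (L1), and the inverse of a link (L4). A pair of conjugate points is cut out by a real line. So we may assume that both conic bundles are the projection of $x^2+y^2+s^2+t^2=0$ to $[s:t]$. The map induced on the base preserves the singular fibres $s^2+t^2=0$. It is therefore orthogonal, and we may assume that it is the identity.

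Put $\widetilde G=G\times_{\PO(2)}\OO(2)$. It acts on $(s,t)$ with kernel $F$ and determinant $\delta$. The two actions on $(x,y)$ are homomorphisms $\theta,\theta'\colon\widetilde G\to\OO(2)$, faithful on $F$ and sending $-1$ to $-1$. We must show that they are conjugate.

The two rulings correspond to the two $\sigma$-orbits of components of singular fibres, and $\varphi$ is an isomorphism near these fibres. Hence $\det\theta=\det\theta'$. Call this character $\varepsilon$. Strong minimality means that $\varepsilon\neq\delta$.

\emph{Case 1: $\theta(F)$ contains a non-trivial rotation.} Normalize $s^2+t^2=1$ and use $u=x+iy$ as a coordinate on the fibre. The two actions are $u\mapsto\zeta_gu^{\varepsilon(g)}$ and $u\mapsto\zeta'_gu^{\varepsilon(g)}$. The map $\varphi$ preserves the fixed sections $u=0,\infty$ of the rotation. After conjugating $\theta'$ by a reflection if necessary, it has the form $u\mapsto h(b)u$, where $b=[s:t]$. Since $\varphi$ commutes with $\sigma\colon u\mapsto-1/\bar u$, we have $|h|=1$ on $\RP^1$. Equivariance reads
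\[
h(gb)\,h(b)^{-\varepsilon(g)}=\zeta'_g/\zeta_g .
\]
Taking $g$ with $\varepsilon(g)\ne\delta(g)$ shows that $h\colon\RP^1\to\UU(1)$ has degree zero. Write $h=e^{i\eta}$ with $\eta$ continuous, and let $\eta_0$ be the mean value of $\eta$. The function $\eta(gb)-\varepsilon(g)\eta(b)$ is constant, so it equals its mean $(1-\varepsilon(g))\eta_0$. Thus the rotation $e^{i\eta_0}$ conjugates $\theta$ to $\theta'$.

\emph{Case 2: $\theta(F)$ is trivial or generated by a reflection.} We claim that $\theta$ is diagonalizable over $\RR$. If $F\ne1$, this holds because $F$ is central. If $F=1$, then $\widetilde G\subset\OO(2)$. It is not a rotation group, since otherwise $\varepsilon\ne\delta$ would send its generator to a reflection, contradicting $\theta(-1)=-1$. So $\widetilde G$ is generated by two reflections. One of them has $\varepsilon=1$ and is sent to $\pm1$, which proves the claim. The same argument applies to $\theta'$.

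On $H=\ker\varepsilon$, which embeds in $\OO(2)$ through its action on $(s,t)$, both representations are now scalar. They are given by characters $\omega,\omega'\colon H\to\{\pm1\}$ taking the value $-1$ at $-1$. The rotation subgroup of $H$ is cyclic, and both characters are non-trivial on it, so they agree there. Let $g\in H$ act as a reflection, say $(s,t)\mapsto(s,-t)$. For real $s$ and $t$, the fibre over $[s:it]$ contains a fixed point of $g\sigma$ if and only if $\omega(g)(t^2-s^2)\geqslant0$. For almost all fibres this condition is preserved by $\varphi$, so $\omega(g)=\omega'(g)$. Outside $H$ both traces vanish. Hence $\theta$ and $\theta'$ have the same character.
\end{proof}

\section{Del Pezzo surfaces of degree 4}\label{sec:4}

\subsection{Topology and equations}
By Wall's classification of real pencils of quadrics \cite{Wall80} (see also \cite[\S6.1]{Y}), a non-rational quartic has characteristic $(5)$ or $(3,1,1)$. This means that it is given by
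\[
\sum\epsilon_ix_i^2=\sum\epsilon_i\lambda_ix_i^2=0,\qquad\lambda_1<\dots<\lambda_5,
\]
where $\epsilon=(1,1,1,1,1)$ if $X(\RR)=\varnothing$, and $\epsilon=(-1,1,1,1,-1)$ if $X(\RR)=2\Sph^2$. In particular, $A\subset\Aut(X)$.

Up to sign, the signatures of $Q_1,\dots,Q_5$ are $(4,0),(3,1),(2,2),(3,1),(4,0)$ in the first case. In the second case $Q_3$ has signature $(2,2)$ and the others have signature $(3,1)$. The involution $\sigma$ exchanges the rulings exactly for signature $(3,1)$. Therefore
\begin{equation}\label{eq:W4}
W=\langle\ell_1,\ell_3,\ell_5\rangle\ \text{ if }X(\RR)=\varnothing,\qquad W=\langle\ell_3\rangle\ \text{ if }X(\RR)=2\Sph^2 .
\end{equation}

For $0<|c|<1$ consider the double cover of $\PP^1_{s:t}\times\PP^1_{x:y}$
\begin{equation}\label{eq:Xc}
X_c:\quad z^2+(s^2-ct^2)x^2+(t^2-cs^2)y^2=0 .
\end{equation}
Put $sx=y_1+y_2$, $ty=y_1-y_2$, $tx=y_3+y_4$ and $sy=y_3-y_4$. Then $X_c$ becomes
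\[
\tfrac12z^2+y_1^2+y_2^2-c(y_3^2+y_4^2)=y_1^2-y_2^2-y_3^2+y_4^2=0 .
\]
This is the quartic with $\lambda=(-1/|c|,-1,0,1,1/|c|)$. Its real locus is empty for $c<0$ and is $2\Sph^2$ for $c>0$. The two projections to $\PP^1$ are the conic bundles coming from $Q_3$.

\subsection{Automorphisms}
\begin{prop}\label{prop:4}
Let $X$ be a non-rational quartic. Then $\Aut(X)=A$ unless $X\cong X_c$ for some $c$, and $\Aut(X_c)\cong V\wr\ZZ/2$. Every non-trivial subgroup of $V\wr\ZZ/2$ is isomorphic to a strongly minimal subgroup of $\Aut(X_c)$.
\end{prop}
\begin{proof}
The group $\Aut(X)/A$ acts faithfully on the circle of real members of the pencil. It fixes $Q_3$, the only singular member of signature $(2,2)$. So it is trivial or generated by a reflection acting as $(15)(24)$. In the latter case a change of basis of the pencil makes $\lambda$ symmetric about $0$ without changing $\epsilon$, and $X\cong X_c$. Conversely, for symmetric $\lambda$ the permutation $r=(15)(24)$ of the coordinates is an automorphism. It exchanges the two factors of $A=V\times V$ given by the sign changes of $x_1,x_2$ and of $x_5,x_4$. It fixes $\ell_3$, because it is an involution with an even number of sign changes.

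An elementary abelian subgroup has rank at most $4$. It is isomorphic to a subgroup of $A$ containing $(1,1,1,0,1)$, which acts as $-1$ on $W$ by \eqref{eq:W4}. Any other subgroup contains an element of order $4$. These elements are $(v,v')r$ with $v\neq v'$, and they are permuted transitively by conjugation and the diagonal action of $\Aut(V)$. So we may assume that the subgroup contains $g=(1,0,1,0,0)r$. Now $g$ negates $\ell_3$, and $g^2=(1,0,0,0,1)$ negates $\ell_1$ and $\ell_5$. Hence $W^g=0$.
\end{proof}

\subsection{Conjugacy problem}
The following result is due to Shramov and Trepalin \cite{ST}; see also \cite{Ela,CTZ}. We include the argument in the form we need.

\begin{prop}\label{prop:4conj}
Two strongly minimal non-rational quartics which are $G$-birational are $G$-isomorphic.
\end{prop}
\begin{proof}
We may assume that the blow-ups of $p\in X$ and $p'\in X'$ are related by links (L1). The fibres of the first conic bundle are cut out by the tangent hyperplanes $T_pQ$, where $Q$ runs through the pencil of quadrics. The singular fibres correspond to the $Q_i$, and their components to the ten conic classes. So we obtain a $\Gh$-equivariant isomorphism $h$ of the pencils, and an equivariant bijection $\tilde h$ of the conic classes lying over it.

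The complex isomorphisms $X_\CC\to X'_\CC$ inducing $h$ form a torsor under $A$. They realize $16$ of the $32$ bijections over $h$, any two of which differ by an even number of exchanges. As $5$ is odd, either $\tilde h$ or its composition with all five exchanges is induced by a unique isomorphism. Both bijections are equivariant, so by uniqueness this isomorphism commutes with $\Gh$.
\end{proof}

\section{Del Pezzo surfaces of degree 3}

\begin{prop}
Let $X$ be a cubic surface with $X(\RR)=\RP^2\sqcup\Sph^2$. Then $\Aut(X)$ embeds into $\Sym_4$ or $\Dih_6$, and both groups occur. A subgroup is strongly minimal if and only if its order is divisible by $3$.
\end{prop}
\begin{proof}
The surface contains exactly three real lines, and they are coplanar \cite[\S7]{Y}. Lemma~\ref{lem:char} gives $\dim W=2$, so $W$ is spanned by their differences. Thus $G$ is strongly minimal if and only if it permutes the lines transitively.

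The lines have odd self-intersection, so they lie on the component $\RP^2$. The sphere therefore lies in the affine space complementary to their plane. The group $\Aut(X)$ acts on this space and preserves the ball bounded by the sphere. The affine equation of $X$ has constant sign inside the ball, so it is invariant, and so is its cubic part. In suitable coordinates the cubic part is $xyz$ or $\Real(x+iy)^3$. The stabilizers of these forms in $\GL_3(\RR)$ have torsion-free identity components, and their component groups are $\Sym_4$ and $\Sym_3\times\ZZ/2\cong\Dih_6$. In both groups the elements of order $3$ permute the lines cyclically.

Finally, add $x^2+y^2+z^2-c$ to either cubic form. For small $c>0$ this gives a smooth surface with a small spherical component, on which $\Sym_4$ or $\Dih_6$ acts.
\end{proof}

\section{Del Pezzo surfaces of degree 2}\label{sec:2}

Write $X$ as $w^2=f(x,y,z)$ and let $\gamma$ be the Geiser involution. Then $\Aut(X)=H\times\langle\gamma\rangle$, where $H$ is the stabilizer of $f$ in $\SL_3(\RR)$, acting trivially on $w$. We may assume that $H\subset\SO(3)$. A quartic invariant under a rotation of order at least $5$ about the $z$-axis is a polynomial in $z^2$ and $x^2+y^2$, hence singular. So $H$ embeds into $\Sym_4$.

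A subgroup not containing $\gamma$ is the graph of a character $\chi\colon H'\to\langle\gamma\rangle=\{\pm1\}$, where $H'\subset H$. It is strongly minimal if and only if $\sum_{h\in H'}\chi(h)\psi(h)=0$. So we need to compute $\psi$.

Let $h\ne1$ be a rotation about the $z$-axis. By smoothness, the coefficient $a$ of $z^4$ in $f$ is non-zero. Put $e(h)=1$ if $a>0$ and $e(h)=0$ if $a<0$. If $h^2=1$, then $f=az^4+f_2z^2+f_4$, and the binary form $\Delta=f_2^2-4af_4$ has four distinct roots, again by smoothness. Let $c(h)$ be the number of pairs of non-real roots.

\begin{lem}\label{lem:2}
For any real del Pezzo surface of degree $2$ one has $\dim W=4-\frac12\Eu(X(\RR))$. Moreover:
\begin{enumerate}
\item if $h$ has order $2$, then $\dim W^h=c(h)$ for $e(h)=0$, and $\dim W^h=3-c(h)$ for $e(h)=1$;
\item if $h$ has order $3$, then $\psi(h)=1-e(h)$;
\item if $h$ has order $4$, then $\psi(h)=-e(h)$.
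\end{enumerate}
\end{lem}
\begin{proof}
The formula for $\dim W$ is Lemma~\ref{lem:char}.

(1) The fixed locus consists of two points and a curve of genus one, so $(K_X^\perp)^h$ has dimension $3$. Over the $j$-th root of $\Delta$ lie two $h$-invariant $(-1)$-curves $w=\pm\sqrt a\,(z^2+f_2/2a)$. Their differences $v_j$ satisfy $v_j^2=-6$ and $v_j\cdot v_k=2$ for $j\neq k$. So they span $(K_X^\perp)^h$, with the single relation $\sum v_j=0$. The involution $\sigma$ permutes the $v_j$ as it permutes the roots, and multiplies them by the sign of $a$. The formula follows.

(2) The quartic $f$ vanishes at $[1:\pm i:0]$, so $h$ has four fixed points. The set $X^{h\sigma}$ consists of the real ones, and there are $2e(h)$ of these. Apply Lemma~\ref{lem:char}.

(3) Here $f$ does not vanish at $[1:\pm i:0]$, since otherwise it is a polynomial in $z^2$ and $x^2+y^2$. The element $h$ exchanges the two points above each of these points, so it fixes only the two points above $[0:0:1]$. Further, $X^{h\sigma}\subset X^{h^2}$, and $h\sigma$ has no fixed points on the line $z=0$. So $X^{h\sigma}$ has $2e(h)$ points. Apply Lemma~\ref{lem:char}.
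\end{proof}

\begin{prop}
Table~\ref{tab} is correct in degree $2$.
\end{prop}
\begin{proof}
For the types $4\Sph^2$, $3\Sph^2$, $2\Sph^2$, $2\RP^2$, $\Sph^2\sqcup\#2\RP^2$ and $\varnothing$, the dimension of $W$ is $0$, $1$, $2$, $3$, $3$ and $4$. If $h$ has order $3$, then
\begin{equation}\label{eq:three}
3\dim W^h=\dim W+2-2e(h).
\end{equation}
This is impossible for $2\Sph^2$, so in that case $H$ embeds into $\Dih_4$. For $\Sph^2\sqcup\#2\RP^2$ the branch curve has two nested ovals. The group $H$ preserves the inner disc, so it fixes a point of $\RP^2$ and embeds into $\Dih_4$ or $\Sym_3$. This proves the upper bounds.

To attain them, put $f_\lambda=x^4+y^4+z^4+\lambda(x^2y^2+y^2z^2+z^2x^2)$. The choices $f=-f_{-3/2}$, $f_{-3}$, $f_0$, $-f_0$ give $4\Sph^2$, $3\Sph^2$, $2\RP^2$, $\varnothing$, with $H=\Sym_4$. The choice $f=x^4-3x^2y^2+y^4-z^4$ gives $2\Sph^2$ with $H=\Dih_4$. General small invariant perturbations of $(x^2+y^2-z^2)(x^2+y^2-2z^2)$ give the nested type with $H=\Dih_4$ or $\Sym_3$.

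By Lemma~\ref{lem:twist}, all groups $H'\times\ZZ/2$ occur. It remains to consider the following groups.

\emph{The groups $1$ and $\ZZ/3$.} By \eqref{eq:three}, they are strongly minimal exactly when $W=0$.

\emph{The groups $\Alt_4$ and $\Sym_4$.} A group $\Alt_4$ lies in $H$. By the fixed loci found above, its elements of order $2$ and $3$ have traces $-1$ and $1$ on $K_X^\perp$. So $K_X^\perp$ is the sum of a trivial representation and two irreducible ones of dimension $3$. Thus $\Alt_4$ is strongly minimal exactly when $3$ divides $\dim W$. In all cases $\dim W^{\Alt_4}\leqslant1$, so Lemma~\ref{lem:twist} gives a strongly minimal $\Sym_4$ whenever $H=\Sym_4$.

\emph{The group $\Sym_3$.} If $X(\RR)\neq\varnothing$, use \eqref{eq:three} and Lemma~\ref{lem:twist}. For $f=-f_0$, the involution $(x,y,z)\mapsto(y,x,-z)$ has $\Delta$ proportional to $(x-y)^4-z^4$. So $c=1$ and $\psi=-2$. The sum of $\psi$ over $\Sym_3\subset H$ is then $4+2\cdot1-3\cdot2=0$.

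\emph{The groups $\ZZ/4$ and $\Dih_4$.} If $\dim W\leqslant1$, use Lemma~\ref{lem:twist}. In general, for $h$ of order $4$ we have $2\dim W^h=\dim W^{h^2}-e(h)$. So $\langle h\rangle$ is strongly minimal if and only if $c(h^2)=2e(h)$. For $f_0$ we have $(e,c)=(1,2)$. The same holds for the nested type, because real lines through the inner disc meet the branch curve in four distinct points. We have $(e,c)=(0,0)$ for the above surface of type $2\Sph^2$, and for the surface without real points given by
\[
f=-\big(x^4+y^4+z^4+\tfrac32z^2(x^2+y^2)\big).
\]
In each of these examples $h$ lies in a subgroup $\Dih_4\subset H$.
\end{proof}

\section{Del Pezzo surfaces of degree 1}\label{sec:1}

Write $X$ as $w^2=z^3+f_4(x,y)z+f_6(x,y)$, and let $q$ be the base point of $|-K_X|$. By \cite[\S9]{Y}, the group $\Aut(X)$ is the stabilizer of $(f_4,f_6)$ in $\GL_2(\RR)$, and it is conjugate to a subgroup of $\Dih_4$ or $\Dih_6$. The Bertini involution is $\beta=-1$. The subgroups not containing $\beta$ are $1$, $\ZZ/3$, the groups generated by one reflection, and $\Dih_3$. The next lemma decides which of them are strongly minimal.

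\begin{lem}\label{lem:1}
For any real del Pezzo surface of degree $1$ one has $\dim W=\frac12\big(9-\Eu(X(\RR))\big)$. If $g$ has order $3$, then $\psi(g)=1$; in particular, $\ZZ/3$ is never strongly minimal. If $s$ is the reflection $y\mapsto-y$, then $\psi(s)=\frac12\big(1-\Eu(X_s(\RR))\big)$, where $X_s$ is obtained by substituting $iy$ for $y$.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:char}. If $g$ exists, then $f_6(1,\pm i)\ne0$ by smoothness. The fixed points of $g$ are $q$ and the four points with $y=\pm ix$ and $z=0$. Only $q$ is real. The fixed locus of $s$ consists of the genus one curve $y=0$ and the three points $x=w=0$. Finally, $X^{s\sigma}=X_s(\RR)$.
\end{proof}

\begin{prop}
Table~\ref{tab} is correct in degree $1$.
\end{prop}
\begin{proof}
Two real anticanonical curves meet only at $q$, so $q$ does not lie on a sphere. Hence $[x:y]$ maps each spherical component to $\RP^1$, and this map lifts to the universal cover. A rotation of order $3$ or $4$ cannot preserve a sphere, since the compact image of the lift would be invariant under a non-zero translation. So the number of spheres is divisible by $3$ if there is a rotation of order $3$, and is even if there is one of order $4$. This proves the upper bounds.

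For examples, we specify binary forms by their values at $(x,y)=(\cos\vartheta,\sin\vartheta)$, with $\vartheta\in\RR/\pi\ZZ$. Consider the maximal arcs of $\vartheta$ over which the cubic in $z$ has three real roots. Such an arc gives a sphere if the two smaller roots collide at both ends. It gives a handle if the two larger roots do. The cubic $z^3-3z+f_6$ has three real roots for $|f_6|<2$, and the smaller ones collide at $f_6=-2$. For $f_4=-3$ we thus obtain
\[
\begin{array}{l|l|l}
f_6 & X(\RR) & \text{group}\\ \hline
\cos2k\vartheta-2,\quad k=1,2,3 & \RP^2\sqcup k\Sph^2 & \Dih_{2k}\\
\cos2k\vartheta,\quad k=2,3 & \RP^2\sqcup\#2\RP^2 & \Dih_{2k}\\
10\cos2\vartheta\,\sin^22\vartheta & \Sph^2\sqcup\#3\RP^2 & \Dih_2=V
\end{array}
\]
For four spheres, take the $\Dih_4$-invariant surface $w^2=(z-1)(z^2+\delta^2)+4\delta z\cos4\vartheta$ with small $\delta>0$. Put $z=\delta\zeta$, divide by $\delta^2$, and let $\delta\to0$. The cubic tends to $-(\zeta^2-4\zeta\cos4\vartheta+1)$, which has real roots over four arcs.

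These surfaces are smooth at their real points. A general small invariant perturbation is smooth everywhere, because the invariant surfaces with $f_4=0$ and $f_6=(x^2+y^2)(x^4+y^4)$ or $f_6=\Real(x+iy)^6$ are smooth.

Every subgroup of $\Dih_4$ or $\Dih_6$, other than $1$, $\ZZ/3$ and $\Dih_3$, is isomorphic to one containing $\beta$. The trivial group is strongly minimal only for $\RP^2\sqcup4\Sph^2$. For $\RP^2\sqcup3\Sph^2$ we have $\dim W=1$, so $\Dih_3$ occurs by Lemma~\ref{lem:twist}.

It remains to realize $\Dih_3$ on $\RP^2\sqcup\#2\RP^2$, where $\dim W=4$. Take $f_6=\cos6\vartheta$. In suitable real coordinates $X_s$ is
\[
w^2=z^3-3u^2v^2z+\tfrac12(u^6+v^6).
\]
Its discriminant vanishes where $u^6+v^6=\pm4u^3v^3$. So it has twelve simple roots, four of them real. The constant term of the cubic is positive, so each real singular fibre has a node with real branches and Euler characteristic $-1$. Hence $\Eu(X_s(\RR))=1-4$ and $\psi(\beta s)=-\psi(s)=-2$. The sum of $\psi$ over $\langle g,\beta s\rangle\cong\Dih_3$ is $4+2-6=0$.
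\end{proof}

Together with Lemma~\ref{lem:trivial} and Propositions~\ref{prop:quadric} and~\ref{prop:4conj}, this completes the proof of Theorem~\ref{thm:dP}.

\section{Conic bundles}\label{sec:cb}

\subsection{Fibrewise classification}
Let $B$ be a smooth projective geometrically connected real curve, and let $G$ act on $B$ with kernel $F$. Put $K=\RR(B)$, $L=\CC(B)$ and $k=L^{\Gh}=\RR(B/G)$. Up to $G$-birational maps over $B$, a $G$-conic bundle $X\to B$ is the same as a conic $Y$ over $K$ with a faithful semilinear action of $G$.

Let $M$ be the set of points $b\in B(\CC)$ whose stabilizer $\Gh_b$ contains $F$ with index two and is not contained in $G$. Up to a finite set, $M$ is the preimage of $(B/G)(\RR)$. The group $\Gh_b$ acts on the fibre $X_b$, and the elements of $\Gh_b\setminus F$ act antiholomorphically. We define the datum of $X$ according to the structure of $F$.

\smallskip
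(a) \emph{$F$ is trivial.} A datum is a $\Gh$-invariant piecewise constant function $M\to\ZZ/2$. The datum of $X$ vanishes at $b$ if and only if $\Gh_b$ has a fixed point on $X_b$.

\smallskip
(b) \emph{$F$ is cyclic and non-trivial.} Let $\Phi$ be the normalization of the union of the horizontal curves in $X_\CC$ fixed pointwise by $F$. It is a double cover of $B_\CC$, possibly disconnected, on which $\Gh/F$ acts. Let $\tau$ be its deck involution. At a general $p\in\Phi$, the group $F$ acts on the tangent line to the fibre by a faithful character $\chi_p$. This character is constant on the components of $\Phi$, and
\begin{equation}\label{eq:rules}
\chi_{\tau p}=\chi_p^{-1},\qquad\chi_{gp}(ghg^{-1})=\chi_p(h)^{\sgn g}\quad(g\in\Gh).
\end{equation}
Up to a finite set, $M=M^+\sqcup M^-$, according to whether $\Gh_b$ fixes or exchanges the two points $p,\tau p$ over $b$. Choose a coordinate $z$ on $X_b$ with $z(p)=0$ and $z(\tau p)=\infty$, and let $s\in\Gh_b\setminus F$.

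If $b\in M^+$, then $s$ acts as $z\mapsto a\bar z$. Its square is $z\mapsto|a|^2z$ and has finite order. Hence
\begin{equation}\label{eq:exist}
s^2=1\quad\text{for almost all }b\in M^+\text{ and all }s\in\Gh_b\setminus F.
\end{equation}
If $b\in M^-$, then $s$ acts as $z\mapsto a/\bar z$ and commutes with $F$. The number $\alpha_p(s)=a/|a|$ does not depend on $z$, and its square is $\chi_p(s^2)$. So it singles out one of the two extensions $\alpha_p$ of $\chi_p$ to a character of $\Gh_b$. The characters $\alpha_p$ are piecewise constant in $p$ and again satisfy \eqref{eq:rules}.

A datum is any triple $(\Phi,\chi,\alpha)$ of this kind. That is, $\Phi\to B_\CC$ is a $\Gh/F$-equivariant double cover satisfying \eqref{eq:exist}, $\chi$ is a locally constant family of faithful characters satisfying \eqref{eq:rules}, and $\alpha$ is a piecewise constant family of extensions over $M^-$ satisfying \eqref{eq:rules}.

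\smallskip
(c) \emph{$F$ is not cyclic.} By Klein's classification, $F$ must be isomorphic to a subgroup $F_0\subset\SO(3)$, which we fix. Its normalizer $N$ in $\PGL_2(\CC)$ is finite and lies in $\SO(3)$. A datum is a $G$-equivariant real cover $D\to B$, possibly disconnected, with an action of $N$ commuting with $G$. We require that $D\to B$ be generically an $N$-torsor, and that $F$ act freely on a general geometric fibre, with the same orbits as $F_0$. The datum of $X$ has as its generic fibre the scheme of isomorphisms $C_K\to Y$ carrying $F_0$ to $F$.

\begin{thm}\label{thm:data}
Two real $G$-conic bundles over $B$ are $G$-birational over $B$ if and only if their data are isomorphic. Every datum occurs.
\end{thm}

For $G=F$, the cohomological method used below is that of Beauville \cite{Bea}. The local-global statement for tori is a special case of \cite{Sch}.

\begin{proof}
In case (a), Galois descent identifies the conics $Y$ with the conics over $k$. Apply Theorem~\ref{thm:Witt} to $B/G$.

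In case (c), isomorphic finite subgroups of $\PGL_2(\overline K)$ are conjugate, so the scheme of isomorphisms is indeed an $N$-torsor. The construction $D\mapsto(D\times C)/N$ is inverse to $X\mapsto D$.

In case (b), fix $(\Phi,\chi)$. Put $k'=\CC(\Phi)^{\Gh}$. This is a quadratic \'etale $k$-algebra; let $T$ be its norm one torus. Then $T(L)=\{h\in\CC(\Phi)^*:\ h\cdot\tau(h)=1\}$, and \eqref{eq:rules} says that $\chi$ is a $\Gh$-equivariant embedding $F\to T(L)$.

Suppose that $Y$ has fixed curve $\Phi$ and characters $\chi$. Then $T_L$ acts on $Y_L$, an element $h$ acting with derivative $h(p)$ at $p\in\Phi$. The complement of the fixed points is a $\Gh$-equivariant $T_L$-torsor on which $F$ acts through $\chi$. Conversely, the smooth completion of such a torsor descends to a conic $Y$ whose fixed curve is identified with $\Phi$. By Tsen's theorem, $H^1(L,T)=0$. So these torsors are classified by the preimage of $\chi$ in the inflation-restriction sequence
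\[
0\to H^1(k,T)\to H^1(\Gh,T(L))\to\Hom(F,T(L))^{\Gh}\xrightarrow{\ \partial\ }H^2(k,T).
\]
The sequence $1\to T\to R_{k'/k}\mathbb G_m\to\mathbb G_m\to1$ gives
\[
H^2(k,T)\hookrightarrow\Br k',\qquad H^1(k,T)\cong k^*/N_{k'/k}(k'^*)\cong\ker(\Br k\to\Br k').
\]

We first show that $\partial\chi=0$. By Theorem~\ref{thm:Witt}, it suffices to evaluate its image in $\Br k'$ at almost all real points of $\Phi/\Gh$. These come from the points $p$ over $b\in M^+$. A cocycle representing $\partial\chi$ involves finitely many functions, which are invertible at almost all $p$. Its value at $p$ is the obstruction to extending $\chi_p$ to a cocycle $\Gh_b\to\CC^*$, where $s\in\Gh_b\setminus F$ acts by complex conjugation. By \eqref{eq:rules} and \eqref{eq:exist}, $s$ is an involution inverting $F$. So $s\mapsto1$ defines such an extension, and $\partial\chi=0$.

The preimage of $\chi$ is therefore a torsor under $H^1(k,T)$. By Theorem~\ref{thm:Witt}, this is the group of $\Gh$-invariant piecewise constant functions $M^-\to\{\pm1\}$. The possible families $\alpha$ form a torsor under the same group. Twisting by a cocycle $c$ replaces $z\mapsto a/\bar z$ by $z\mapsto c_s(p)a/\bar z$. Here $c_s(p)$ is real, and its sign is the value at $b$ of the class of $c$. Thus $Y\mapsto\alpha$ is a map of torsors, hence a bijection. Forgetting the identification of the fixed curve with $\Phi$ proves the theorem.
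\end{proof}

\begin{rem}
The birational type of $X$ itself is read off from the datum by Theorem~\ref{thm:Witt}. The fibre over a general $b\in B(\RR)$ has real points exactly when, in the three cases respectively: the function vanishes at $b$; $b\in M^+$ or $\alpha_p(\sigma)=1$; $D$ has no real point over $b$.
\end{rem}

When comparing subgroups of $\Bir(X)$, we allow an isomorphism of data to include compatible isomorphisms of the groups and of the base curves.

\subsection{Conjugacy problem}
We now study the links (L5). On $X_c$ consider the involutions
\[
j\colon z\mapsto-z,\qquad a\colon s\mapsto-s,\qquad b\colon x\mapsto-x,\qquad e\colon s\leftrightarrow t,\ x\leftrightarrow y .
\]
They generate the group of order $16$ which preserves the projection $\pi$ to $[s:t]$. One has $eae=aj$ and $ebe=bj$, and the centre is $\langle j,ab\rangle$.

\begin{prop}\label{prop:five}
The links {\rm(L5)} on non-rational quartics identify exactly the following pairs of non-isomorphic data. They are the data, with respect to $\pi$, of the subgroups
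\[
\langle a\rangle\sim\langle b\rangle,\quad\langle a,j\rangle\sim\langle b,j\rangle,\quad\langle ae\rangle\sim\langle be\rangle,\quad\langle a,e\rangle\sim\langle b,e\rangle,\quad\langle a,abe\rangle\sim\langle b,abe\rangle
\]
of $\Aut(X_c)$. These data are pairwise non-isomorphic, also for different values of $c$.
\end{prop}
\begin{proof}
The two conic bundles come from one quadric $Q_i$. If $G\subset A$, then an element of $A$ with $i$-th coordinate $1$ commutes with $G$ and exchanges them, so the data are isomorphic. Otherwise $X=X_c$ and $i=3$ by Proposition~\ref{prop:4}. Then $G$ lies in $\langle j,a,b,e\rangle$, but not in its intersection $A_0=\langle j,ab,e\rangle$ with $A$.

The automorphism $w\colon(s,t)\leftrightarrow(x,y)$ exchanges the conic bundles. So the link replaces $(\pi,G)$ by $(\pi,wGw)$. Conjugation by $w$ fixes $A_0$ pointwise and multiplies the other elements by $ab$. Conjugation by $we$ does the same with $abj$ in place of $ab$. If $G$ contains $ab$ or $abj$, it is normalized by $w$ or $we$, and the data are again isomorphic.

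Otherwise $G$ embeds into $\langle j,a,b,e\rangle/\langle ab\rangle\cong\Dih_4$. Its image is conjugate to $\langle a\rangle$, $\langle a,j\rangle$, $\langle ae\rangle$ or $\langle a,e\rangle$. Lifting the generators gives the ten groups of the statement, and $w$ pairs them as shown.

On the base, $a$ and $e$ act as reflections, $ae$ acts as a rotation, and $\langle j,b\rangle$ acts trivially. The ten data are distinguished by the isomorphism type of $G$, the order of $F$, and which elements act on the base as reflections. Finally, $c$ is determined by the image of the real locus if $c>0$, and by the four singular fibres if $c<0$.
\end{proof}

In degree $8$, the links (L5) occur on the products $B_1\times B_2$, where each $B_i$ is $C$ or $\PP^1$, at least one is $C$, and $G$ preserves the factors. Identify $B_i(\CC)$ with the unit sphere so that $\Gh$ acts orthogonally. Then $g$ acts as $\sgn(g)\theta_i(g)$ for a homomorphism $\theta_i\colon\Gh\to\SO(3)$, and $B_i=C$ if and only if $\theta_i(\sigma)=1$. So these actions correspond to the pairs $(\theta_1,\theta_2)$ which are jointly injective on $G$ and have $\theta_i(\sigma)=1$ for some $i$. For a given $G$ there are finitely many such pairs up to conjugacy. Put
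\[
F=G\cap\ker\theta_1,\qquad R=\{s\in G\sigma:\ \theta_1(s)\text{ has order }2\}.
\]

\begin{prop}\label{prop:products}
Two such actions are $G$-birational if and only if their pairs are connected by the following operations.
\begin{enumerate}
\item Exchange $\theta_1$ and $\theta_2$, or conjugate one of them in $\SO(3)$.
\item If $F=1$, replace $\theta_2$ by any $\theta_2'$ with $R\cap\ker\theta_2'=R\cap\ker\theta_2$.
\item If $1\ne\theta_2(F)\subset\SO(2)$, so that $\theta_2$ takes values in $\OO(2)\subset\SO(3)$, replace $\theta_2$ by any $\theta_2'\colon\Gh\to\OO(2)$ which has the same determinant and agrees with $\theta_2$ on $F$ and on $\{s\in R:\ \det\theta_2(s)=1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:links}, we need only decide when $(\theta_1,\theta_2)$ and $(\theta_1,\theta_2')$ are $G$-birational over $B_1$. Up to a finite set, $M$ is the union of the circles fixed by the elements of $R$.

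If $F=1$, an element $s\in R$ has a fixed point on $B_2(\CC)$ exactly when $\theta_2(s)\neq1$. So Theorem~\ref{thm:data} gives (2).

If $F$ is cyclic and non-trivial, conjugate both homomorphisms so that they send $F$ into $\SO(2)$. Then $\Phi=B_1\times\{0,\infty\}$ for both actions. After one more conjugation we may assume that an isomorphism of the data preserves the two sheets. An element $g$ exchanges the sheets exactly when $\sgn(g)\det\theta_2(g)=-1$. Moreover, $\chi=\theta_2|_F$, and $\alpha(s)=-\theta_2(s)\in\UU(1)$ for $s\in R$ with $\det\theta_2(s)=1$. So Theorem~\ref{thm:data} gives (3).

If $F$ is not cyclic, only finitely many elements of $\PGL_2$ intertwine the two actions of $F$. A fibrewise equivariant map is then constant, and $\theta_2'$ is conjugate to $\theta_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
If $X_\CC$ is irrational, every birational map preserves the ruling, and Theorem~\ref{thm:data} applies. Otherwise, every finite subgroup acts on a $G$-minimal Mori fibre space. By Theorem~\ref{thm:links}, a strongly minimal del Pezzo surface is linked only to del Pezzo surfaces and to conic bundles of degree $3$ or $6$, which are not $G$-minimal. These classes are thus described by Theorem~\ref{thm:dP}.

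Maps between $G$-minimal conic bundles are composed of links (L1), (L2) and (L5). The first two preserve the isomorphism class of the datum, by Theorem~\ref{thm:data} and Lemma~\ref{lem:trivial}. The effect of (L5) is given by Propositions~\ref{prop:five} and~\ref{prop:products}.
\end{proof}

\section{Finite subgroups up to isomorphism}\label{sec:iso}

\begin{prop}\label{prop:groups}
Let $G$ act on a real conic bundle $X\to B$, with image $P$ in $\Aut(B)$.
\begin{enumerate}
\item Let $B=\PP^1$ and $P\subset\PO(2)$. Then $G$ embeds into $\OO(2)\times P$ or $\OO(2)\circ\widetilde P$; or $3$ divides $|P|$ and $G\cong V\rtimes P$; or $X(\RR)=\varnothing$ and $G$ embeds into $\SO(3)\times P$.
\item Let $B=C$. Then $G$ embeds into $\PO(4)$, $\UU(2)$ or $E$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $\SO(3)\times\SO(3)$ and $(\OO(2)\times\OO(2))/\{\pm1\}$ are subgroups of $\PO(4)$. So all the groups in (1) embed into $\PO(4)$.

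\emph{Case 1: $F$ is cyclic.} Embed $F$ in $\UU(1)$. By \eqref{eq:rules}, $P$ acts on $F$ through a character $\varepsilon\colon P\to\{\pm1\}$. We take $\varepsilon=1$ if $|F|\leqslant2$. Pushing out along $F\subset\UU(1)$ embeds $G$ into an extension
\[
1\to\UU(1)\to G^+\to P\to1
\]
with action $\varepsilon$. Let $g\in P$ be an involution such that $g\sigma$ fixes a circle in $B(\CC)$. This covers the reflections if $B=\PP^1$, and all involutions if $B=C$. Then $g$ lifts to an involution of $G^+$. Indeed, if $\varepsilon(g)=1$, one corrects any lift by an element of $\UU(1)$. If $\varepsilon(g)=-1$, the circle lies in $M^+$ by \eqref{eq:rules}, and \eqref{eq:exist} applies.

Suppose that $P$ is cyclic or dihedral. If $B=C$, embed it abstractly in $\PO(2)$. If $P$ is generated by a rotation of order $r$, lift the generator to $u\in G^+$ and put $\lambda=u^r$. If $\varepsilon=1$, we can arrange $\lambda=1$. Otherwise $\lambda$ commutes with $u$, so $\lambda=\pm1$.

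If $P$ is generated by two reflections whose product has order $r$, lift them to involutions $u,v$ and put $\lambda=(uv)^r$. If both invert $\UU(1)$, we can arrange $\lambda=1$ by multiplying $u$ by an element of $\UU(1)$. Otherwise one of them centralizes $\lambda$ and inverts $uv$, so $\lambda=\pm1$.

In each case the lifts define a homomorphism $\widetilde P\to G^+$ sending $-1$ to $\lambda=\pm1$. Therefore
\begin{equation}\label{eq:push}
G^+\cong\big(\UU(1)\rtimes_\varepsilon\widetilde P\big)/\langle(\lambda,-1)\rangle\subset\big(\OO(2)\times\widetilde P\big)/\langle(\lambda,-1)\rangle .
\end{equation}
The last group is $\OO(2)\times P$ or $\OO(2)\circ\widetilde P$.

Now let $B=C$ and let $P$ be $\Alt_4$, $\Sym_4$ or $\Alt_5$. If $\varepsilon=1$, then $G^+$ is $\UU(1)\times P$ or the preimage of $P$ in $\UU(2)$, since the Schur multiplier of $P$ is $\ZZ/2$. Otherwise $P=\Sym_4$ and $\varepsilon$ is the sign. As $H^2(\ZZ/3,\UU(1))=0$, the extension is determined by its restriction to a Sylow subgroup $\Dih_4$. By \eqref{eq:push} there are at most two possibilities. One is the split extension, which lies in $\OO(2)\times\Sym_4$. The other is $E$: in $\GL_2(\FF_3)$ the transpositions lift to involutions, and $E$ is non-split because the lifts of $V\subset\Alt_4$ do not commute.

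\emph{Case 2: $F$ is not cyclic.} The anticanonical embedding places $Y$ in $\PP(K\otimes\RR^3)$, where $F$ acts on $\RR^3$ as a subgroup of $\SO(3)$, with normalizer $N$. Decompose $\RR^3=\bigoplus U_i$ into irreducible representations. They are absolutely irreducible and pairwise non-isomorphic. There is one summand for $F=\Alt_4,\Sym_4,\Alt_5$, there are two for $F=\Dih_n$ with $n\geqslant3$, and three for $F=V$. The equation of $Y$ is $\sum a_i|u_i|^2=0$, with $u_i\in U_i$.

Every closed point of $B$ is cut out by a form in the homogeneous coordinate ring of $B$. Rescale the equation and the variables $u_i$ by such forms, giving the $u_i$ suitable weights $w_i$. We can then make the $a_i$ square-free and pairwise coprime, with $a_1=1$ if there are at most two summands.

For $B=C$ put $\widetilde P=P$. By Schur's lemma, an element of $G$ acts by some $p\in\widetilde P$ on the base, by scaling each $u_i$ by a rational function $d_i$, and then by some $n\in N$. It preserves the equation, so the ratio $p^*(a_{n(i)})\,d_i^2/a_i$ does not depend on $i$. Compare orders of vanishing modulo $2$ at each closed point. Our normalization forces $p^*(a_{n(i)})$ to be a constant multiple of $a_i$. Hence the ratios $d_i/d_j$ are constant, and we may take the $d_i$ to be real numbers. Their signs can be absorbed in $n$. Positive scalings form a torsion-free normal subgroup, so forgetting them is injective on the finite group $G$.

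For $B=C$ this gives $G\subset N\times P\subset\PO(4)$. For $B=\PP^1$, the pair $(n,p)$ is defined up to $(z,-1)$, where $z\in N$ is the class of the scaling by $(-1)^{w_i}$. The element $n$ preserves the weights, so it commutes with $z$. If $z\neq1$, its centralizer in $\SO(3)$ is $\OO(2)$, and $G\subset\OO(2)\circ\widetilde P$. If $z=1$, then $G\subset N\times P$, and there are three possibilities:
\begin{itemize}
\item with one summand, $Y=C_K$ and $X(\RR)=\varnothing$;
\item with two summands, $N=\Dih_{2n}\subset\OO(2)$;
\item with three summands, $N=\Sym_4$ and $G=\Sym_4\times_{\Sym_3}P$. This group is $V\rtimes P$ if the image of $P$ contains a $3$-cycle, and lies in $\Dih_4\times P$ otherwise.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
(i) The groups of Table~\ref{tab} with $X(\RR)=\varnothing$ embed into $\PO(4)$. Together with Proposition~\ref{prop:groups}, this proves necessity. Conversely, $\PO(4)=\Aut(Q_{4,0})$. Let $G$ be a finite subgroup of $\UU(2)$ or $E$. Enlarge it so that $F=G\cap\UU(1)$ has order at least $3$. Then $G/F\subset\SO(3)$ acts on $C$, and $\Gh$ acts on $F$ through a sign character $\varepsilon$ with $\varepsilon(\sigma)=1$.

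Let $\Phi$ consist of two copies of $C_\CC$, carrying the character $F\subset\UU(1)$ and its inverse. Let $g\in\Gh$ exchange the copies when $\varepsilon(g)\sgn(g)=-1$. Condition \eqref{eq:exist} is empty for $\UU(2)$. For $E$ it holds because every lift of a transposition is an involution. By the proof of Theorem~\ref{thm:data}, $G$ acts on a conic bundle over $C$. This surface has no real points, so it is birational to $Q_{4,0}$.

(ii) \emph{Existence.} Let $f$ be the form of degree $2m$ defining $I$. It is $\widetilde\Lambda$-invariant. The surfaces
\[
\{x^2+y^2=f\}\subset\PP(m,m,1,1),\qquad\{x^2+y^2=(s^2+t^2)f\}\subset\PP(m+1,m+1,1,1)
\]
are birational to $X_I$. The group $\OO(2)\times\Lambda$ acts on one of them, and $\OO(2)\circ\widetilde\Lambda$ on the other.

Let $P\subset\Lambda$ have order divisible by $3$. For an interval $J$ of $I$, let $q_J$ be the quadratic form of discriminant $1$ which is negative exactly inside $J$. The stabilizer of $J$ has order at most $2$, so there is a $P$-equivariant map from the set of intervals to $\{1,2,3\}$. Let $a_i$ be the product of the $q_J$ with $J\mapsto i$. The surface $\sum a_ix_i^2=0$ in $\PP^1\times\PP^2$ is birational to $X_I$ by Theorem~\ref{thm:Witt}, and $V\rtimes P$ acts on it.

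For $m=3$ take the surface $\sum q_Jx_J^2=0$. Its projection to $\PP^2$ has degree $2$, and $V\rtimes\Lambda$ acts faithfully on $\PP^2$. The deck involution supplies the factor $\ZZ/2$.

For $m=2$, the set $I$ is equivalent to $\{(s^2-ct^2)(t^2-cs^2)\leqslant0\}$ for some $0<c<1$. So $X_I$ is birational to $X_c$, which gives $V\wr\ZZ/2$. To obtain $\Sym_4\times\ZZ/2$, take the surface $w^2=f_\lambda$ of Section~\ref{sec:2}, with $\lambda=p^2-2$ and $p>2$. Put
\[
\kappa=\tfrac14(\lambda^2-4),\qquad q_0=z^2+\tfrac\lambda2(x^2+y^2),\qquad q_\pm=x^2+y^2\pm\tfrac2pxy .
\]
Then $f_\lambda=q_0^2-\kappa q_+q_-$. The function $t=(q_0+w)/q_+$ defines a conic bundle with fibres
\[
4tz^2=a_+(t)(x+y)^2+a_-(t)(x-y)^2,\qquad a_\pm(t)=\big(1\pm\tfrac1p\big)t^2-\lambda t+\kappa\big(1\mp\tfrac1p\big).
\]
After division by $p/2$, the roots of $a_+$ and $a_-$ alternate and are
\[
p-2\ <\ t_1=\frac{(p-2)(p+1)}{p-1}\ <\ t_2=\frac{(p+2)(p-1)}{p+1}\ <\ p+2 .
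\]
In this scale the real locus lies over $[0,t_1]\cup[t_2,\infty]$. The ratio $t_1/t_2=(p^3-3p-2)/(p^3-3p+2)$ takes every value in $(0,1)$. So every $I$ with $m=2$ is obtained.

\emph{Necessity.} Conic bundles are covered by Proposition~\ref{prop:groups}, as $P\subset\Lambda$. By Theorem~\ref{thm:links} for the trivial group, $X_I$ is not birational to a del Pezzo surface when $m\geqslant4$. For $m=2$, the groups of Table~\ref{tab} with two components embed into $V\wr\ZZ/2$ or $\Sym_4\times\ZZ/2$. For $m=3$, the groups in degree $1$ embed into $\OO(2)$.

It remains to consider a surface of degree $2$ with real locus $3\Sph^2$. It has Picard number $2$. It is minimal, because del Pezzo surfaces of higher degree have at most two components. So it has two conic bundles, exchanged by $\gamma$. Its automorphism group is $G_0\times\langle\gamma\rangle$, where $G_0\subset\Sym_4$ preserves each of them. Elements of order $3$ or $4$ have finite fixed loci, so they map non-trivially to $\Lambda$. Hence $G_0$ embeds into $V$ if $\Lambda=1$, and into $\Dih_4=V\rtimes\ZZ/2$ if $\Lambda=\ZZ/2$. Otherwise $\Lambda$ contains a rotation of order $3$. The intervals are then equal and equally spaced, so $\Lambda=\Sym_3$ and $V\rtimes\Lambda=\Sym_4$.

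(iii) By Theorem~\ref{thm:links} and Lemma~\ref{lem:trivial} for the trivial group, $X$ is the only Mori fibre space in its birational class. So $G$ acts on $X$, or $K_X^2=2$ and $G$ acts on a del Pezzo surface $X'$ obtained by blowing up a real point $p\in X$. The Bertini involution exchanges the two extremal rays of $X'$, so $\Aut(X')=\Aut(X)_p\times\langle\beta\rangle$; compare \cite[Lemma 2.4]{STV}. Since $X'$ is del Pezzo, $p$ is not on the ramification curve. Hence $\gamma\notin\Aut(X)_p$, and $\Aut(X')\cong\Aut(X)_p\times\langle\gamma\rangle\subset\Aut(X)$.
\end{proof}

\end{document}
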